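\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[Bounds for the argument of $\zeta(\frac12+it)$]{Explicit and extremal bounds for the argument of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi S(T)$ be the argument of $\zeta(\frac12+iT)$. It is shown that
\[
|S(T)|\le\min\{0.09\log T+3.2,\ 0.074\log T+0.146\log\log T+12\}
\]
for $T\ge e$. The best coefficient of $\log T$ that follows from the functional equation and given growth exponents is found in closed form. On the Riemann hypothesis an explicit bound with main term $\frac14\log T/\log\log T$ is given.
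\end{abstract}
\maketitle

\section{Summary of Results}

Table \ref{hist} records some bounds of the shape
\begin{equation}\label{shape}
|S(T)|\le a\log T+b\log\log T+c .
\end{equation}
Amberger's entry is for $|N(T)-\frac{T}{2\pi}\log\frac{T}{2\pi e}|$, where $N(T)$ counts the zeroes of $\zeta(s)$ with ordinates in $(0,T)$. Bellotti and Wong \cite{BW2} have since refined his method for number fields; their leading coefficient corresponds to $a\approx0.0946$.

\begin{table}[h]
\caption{Constants in (\ref{shape})}\label{hist}
\centering
\begin{tabular}{lccc}
\hline\hline
&$a$&$b$&$c$\\ \hline
Backlund \cite{Backlund} 1918&0.137&0.443&4.35\\
Rosser \cite{Rosser} 1941&0.137&0.443&1.588\\
Trudgian \cite{Trud} 2012&0.111&0.275&2.450\\
Platt and Trudgian \cite{PT} 2015&0.110&0.290&2.290\\
Hasanalizade, Shen and Wong \cite{HSW} 2022&0.1038&0.2573&8.3675\\
Bellotti and Wong \cite{BW} 2025&0.10076&0.24460&7.20844\\
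Amberger \cite{Amb} 2025&0.097&0&4.807\\
Theorem \ref{T1}&0.09&0&3.2\\
Theorem \ref{T1}&0.074&0.146&12\\
Theorem \ref{T1}, using \cite{OAI}&0.06&0&4410\\
\hline\hline
\end{tabular}
\end{table}

\begin{theorem}\label{T1}
For $T\ge e$,
\begin{equation}\label{main}
|S(T)|\le\min\{0.09\log T+3.2,\ 0.074\log T+0.146\log\log T+12\}.
\end{equation}
If $\zeta(s)\neq0$ for $\sigma>\frac78$ then also
\begin{equation}\label{main2}
|S(T)|\le\min\{0.07\log T+6.7,\ 0.06\log T+4410\}.
\end{equation}
\end{theorem}

The hypothesis of (\ref{main2}) is the main result of the recent preprint \cite{OAI}; see also \cite{Liu}. It plays no part in (\ref{main}). The next statement follows at once from \cite[\S2]{Trud}.

\begin{Cor}
For $T\ge e$, the bounds in Theorem \ref{T1}, increased by $0.2/T$, hold for $|N(T)-\frac{T}{2\pi}\log\frac{T}{2\pi e}-\frac78|$.
\end{Cor}

Small heights are covered by a computation of Platt (see \cite[\S1]{BW}):
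\begin{equation}\label{Platt}
|S(T)|\le2.5167\qquad(0\le T\le T_0=30\,610\,046\,000).
\end{equation}
Beyond $T_0$ the bound $0.09\log T+3.2$ is smaller than each earlier entry in Table \ref{hist}. Since $\log\log T_0>3.18$, one may also take $(a,b,c)=(0.09,0.24,2.44)$ for $T\ge e$, which lowers all three constants of \cite{Trud}.

One may ask how small $a$ can be made. Call $\nu$ a \emph{profile} if it is convex on $[\frac12,1]$, with $\nu(1)=0$ and $-\frac12\le\nu'\le0$, and put
\[
I(\nu)=\frac1\pi\int_{1/2}^1\sqrt{|\nu'(\sigma)|\,(1-|\nu'(\sigma)|)}\,d\sigma .
\]
The Lindel\"of function $\mu(\sigma)$ of $\zeta(s)$ is a profile.

\begin{theorem}\label{T2}
For every profile $\nu\ge\mu$,
\[
\limsup_{T\to\infty}\frac{|S(T)|}{\log T}\le I(\nu).
\]
In particular the left side is less than $0.0718$. It is less than $0.0588$ if $\zeta(s)\ne0$ for $\sigma>\frac78$.
\end{theorem}

The convexity bound alone gives $1/4\pi=0.0795\ldots$. The case $\nu=0$ is the classical result that the Lindel\"of hypothesis implies $S(T)=o(\log T)$ \cite[\S13.6]{Titch}. The constant $I(\nu)$ is best possible in the following sense. Write $\mathcal G(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(\frac s2)$.

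\begin{theorem}\label{T3}
Let $\nu$ be a piecewise linear profile whose least zero is $\frac12+h$, where $h>0$. There is a function $Z(s)$ such that
\begin{enumerate}
\item[(i)] $\mathcal G(s)Z(s)$ is entire of order one, real for real $s$, and unchanged by $s\mapsto1-s$;
\item[(ii)] $Z(s)\ne0$ for $\sigma>\frac12+h$, and $\log Z(s)$ is bounded for $\sigma\ge2$;
\item[(iii)] the Lindel\"of function of $Z$ is at most $\nu$ on $[\frac12,1]$;
\item[(iv)] $Z$ has zeroes $\frac12+iT_n$, with $T_n\to\infty$, of multiplicity $2I(\nu)\log T_n+O(1)$.
\end{enumerate}
Hence the analogue of $\limsup|S(T)|/\log T$ for $Z$ is at least $I(\nu)$.
\end{theorem}

A proof of the Riemann hypothesis was announced by Alp\"oge in November 2026; see \cite[\S5.4]{Jiang}. That proof has not been examined for this paper and is not assumed. If it is correct then the limit in Theorem \ref{T2} is zero, and the following theorem is unconditional and supersedes Theorem \ref{T1} for large $T$.

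\begin{theorem}\label{T4}
Assume the Riemann hypothesis. For $T>e$,
\[
|S(T)|\le\frac14\,\frac{\log T}{\log\log T}+\frac54\,\frac{\log T}{(\log\log T)^2}.
\]
As $T\to\infty$ one may replace $\frac54$ by $\frac12+O(1/\log\log T)$.
\end{theorem}

The coefficient $\frac14$ is due to Carneiro, Chandee and Milinovich \cite{CCM}, whose secondary term is larger by a factor of order $\log\log\log T$. The explicit bound of Simoni\v c \cite{Sim} has about $0.76$ in place of $\frac14$, and requires $T\ge10^{2465}$.

The proofs majorise the contribution of each zero to $S(T)$. This was done on the Riemann hypothesis in \cite{GG,CCM,CCM2}, and unconditionally in \cite{Amb}, with numerically chosen rational functions. Subconvexity bounds to the right of the critical line were brought to the problem in \cite{BW}. Here the extremal majorant is obtained from a conformal map.

\section{Introduction}

Define $\log\zeta(s)$ by continuous variation along horizontal lines from $\sigma=2$. Then $S(t)=\pi^{-1}\Im\log\zeta(\frac12+it)$ is odd, and $N(t)=\vartheta(t)/\pi+1+S(t)$ for $t>0$, where $\vartheta$ is the Riemann--Siegel function. Suppose that $T\ge10$ is not the ordinate of a zero; at ordinates the results follow by taking limits. Write the non-trivial zeroes as $\rho=\frac12+iT+x_\rho+iy_\rho$, and write $z=x+iy$. Integrals without limits are over $\mathbb R$, and $\widehat W(u)=\int W(y)e^{-iuy}dy$.

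Call an entire function $H$ \emph{admissible} if $H'(z)=O(y^{-2})$ as $|y|\to\infty$, uniformly for bounded $x$. Put $\widetilde H(u)=\int H'(iy)e^{-iuy}dy$. The first lemma is Selberg's convolution formula; cf.\ \cite[Lemma 5]{Tsang}.

\begin{Lem}\label{Sel}
If $H$ is admissible and $0\le\xi<\frac12$ then
\begin{multline*}
\int\log\zeta(\tfrac12+\xi+iT+iy)H'(\xi+iy)\,dy=\sum_{n\ge2}\frac{\Lambda(n)\widetilde H(\log n)}{n^{1/2+iT}\log n}\\
+2\pi\sum_{x_\rho>\xi}\{H(x_\rho+iy_\rho)-H(\xi+iy_\rho)\}-2\pi\{H(\tfrac12-iT)-H(\xi-iT)\}.
\end{multline*}
\end{Lem}
\begin{proof}
Move the integral to $x=2$, passing around the horizontal cuts that run leftwards from the zeroes and the pole. On $x=2$ integrate the Dirichlet series term by term.
\end{proof}

Suppose from now on that $0<h\le\frac12$ and that $\zeta(s)\ne0$ for $\sigma>\frac12+h$. One can always take $h=\frac12$. Let $0=x_0<x_1<\dots<x_J=h$. Let $H_0=0$, and let $H_1,\dots,H_J$ be admissible, with $\Re H_j=\Re H_{j+1}$ on $x=x_j$ for $1\le j<J$. Define
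\begin{gather*}
F(x,y)=\Re H_j(x+iy)\quad(x_{j-1}\le x\le x_j),\qquad R(y)=F(0,y)-\tfrac12\sgn y,\\
W_j(y)=\Re(H_{j+1}-H_j)'(x_j+iy)\quad(0\le j<J).
\end{gather*}

\begin{Lem}\label{Basic}
Suppose that $R(y)=O(y^{-2})$, that each $W_j\ge0$, and that $F(x,y)\ge\frac12\sgn y$ on $x=0$ and on every line $x=|x_\rho|$. Let $|\zeta(\frac12+x_j+it')|\le M_j(t)$ whenever $|t'|\le t$ and $t\ge T$. Then
\[
|S(T)|\le\frac1\pi\int R(y)\vartheta'(T+|y|)\,dy+\frac1\pi\sum_{j<J}\int W_j(y)\log M_j(T+|y|)\,dy+P+E_0,
\]
where
\[
P=\frac1\pi\sum_{n\ge2}\frac{\Lambda(n)|\widetilde H_J(\log n)|}{n^{1/2}\log n},\qquad E_0=\max_\pm|2\Re H_J(\tfrac12\pm iT)\mp1|.
\]
\end{Lem}
\begin{proof}
Apply Lemma \ref{Sel} to $H_{j+1}-H_j$ with $\xi=x_j$, take real parts, and sum over $j$. On $x=x_j$ the derivative of $H_{j+1}-H_j$ equals $W_j$ if $j\ge1$, and $W_0-iF_y(0,y)$ if $j=0$. Since $dS(t)=dN(t)-\vartheta'(t)\,dt/\pi-2\delta_0$, with $N$ extended as an odd function, integration by parts gives
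\[
\int S(T+y)F_y(0,y)\,dy=S(T)-\sum_\rho R(y_\rho)+\frac1\pi\int R(y)\vartheta'(T+y)\,dy+2R(-T).
\]
The zeroes are symmetric about the critical line, whence
\begin{align*}
S(T)={}&\sum_\rho\{F(|x_\rho|,y_\rho)-\tfrac12\sgn y_\rho\}-\frac1\pi\int R(y)\vartheta'(T+y)\,dy\\
&-\frac1\pi\sum_{j<J}\int W_j(y)\log|\zeta(\tfrac12+x_j+iT+iy)|\,dy\\
&+\frac1\pi\Re\sum_{n\ge2}\frac{\Lambda(n)\widetilde H_J(\log n)}{n^{1/2+iT}\log n}-\{2\Re H_J(\tfrac12-iT)+1\}.
\end{align*}
The sum over $\rho$ is non-negative, and $\vartheta'(t)$ is an increasing function of $|t|$. This bounds $-S(T)$. To bound $S(T)$ use the same identity for the functions $-\overline{H_j(\bar z)}$. These replace $F(x,y)$, $R(y)$ and $W_j(y)$ by $-F(x,-y)$, $-R(-y)$ and $-W_j(-y)$, and leave $|\widetilde H_J|$ unchanged.
\end{proof}

\section{Estimating the sum over zeroes}

Choose $0\le r_1<\dots<r_J$, $\kappa\ge1$ and $\epsilon>0$. Put $r_0=0$, $h_j=x_j-x_{j-1}$, $C_j=\cosh r_j$, and
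\begin{gather*}
A=\kappa\sum_{j=1}^Jh_jC_j,\qquad A_0=\kappa\sum_{j=1}^Jh_je^{-r_j},\qquad\ell=\frac2\pi\sum_{j=1}^J\frac{h_j}{C_j},\\
B_j=\kappa(\sinh r_{j+1}-\sinh r_j)\quad(0\le j<J).
\end{gather*}

\subsection{A conformal map}
Let $\omega=\alpha+i\phi$ range over the half-strip $\alpha>0$, $|\phi|<\frac\pi2$, so that $w=\sinh\omega$ ranges over $\Re w>0$. Consider the Schwarz--Christoffel map
\begin{equation}\label{map}
z=\frac2\pi\sum_{j=1}^Jh_j\arctan\frac w{C_j},\qquad\text{for which}\quad y=\frac1\pi\sum_{j=1}^Jh_j\log\left|\frac{w+iC_j}{w-iC_j}\right|.
\end{equation}
It commutes with conjugation, and $y$ has the sign of $\phi$. Let $w=it$ with $t>0$.
\begin{itemize}
\item For $t<C_1$ one has $x=0$, and $y$ increases from $0$ to $\infty$.
\item For $C_j<t<C_{j+1}$ one has $x=x_j$, and $y$ is a positive convex function of $t$ that tends to $\infty$ at both ends.
\item For $t>C_J$ one has $x=h$, and $y$ decreases from $\infty$ to $0$.
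\end{itemize}
Thus (\ref{map}) is conformal onto the strip $0<x<h$ with slits $x=x_j$, $|y|\ge b_j>0$ removed, for $1\le j<J$. On this domain define
\[
f(z)=\frac\kappa2\cosh\omega-\frac{i\omega}\pi,\qquad\text{so that}\quad\Re f=\frac\kappa2\cosh\alpha\cos\phi+\frac\phi\pi .
\]
Let $f_0=0$, and let $f_j$ be the restriction of $f$ to $x_{j-1}<x<x_j$, extended by continuity to the boundary, apart from $z=h$. At the boundary points $w=\pm i\cosh r$ one has $\omega=r\pm i\pi/2$ and
\begin{equation}\label{bdry}
f=\pm\frac12\pm i\left(\frac\kappa2\sinh r\mp\frac r\pi\right).
\end{equation}
In particular $\Re f$ is continuous across the slits. The rest of the boundary is a segment of $x=0$, on which $\omega=i\phi$ and $f$ is real. Write $Q(y)=\Re\cosh\omega(iy)$; this is $\cos\phi$ on the segment and zero elsewhere.

\begin{Lem}\label{Props}
\textup{(i)} As $y\to\pm\infty$ one has $f_j(z)=f_j^\pm+O(e^{-\pi|y|})$, where the $f_j^\pm$ are constants with real parts $\pm\frac12$.

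\textup{(ii)} For $0\le j<J$, the function $\Im(f_{j+1}-f_j)(x_j+iy)$ is non-decreasing in $y$, with total increase $B_j$.

\textup{(iii)} $\int\{\Re f(iy)-\frac12\sgn y\}\,dy=A_0$.

\textup{(iv)} Near $z=h$ one has $\Re f=A(h-x)/(\pi|h-z|^2)+O(1)$.
\end{Lem}
\begin{proof}
(i) Since $h\le\frac12$, (\ref{map}) shows that if $\pm y>0$ then, for some $k$,
\begin{equation}\label{discs}
|w\mp iC_k|\le e^{-2\pi|y|}|w\pm iC_k|.
\end{equation}
For large $|y|$ these discs are disjoint. By connectedness $k=j$ throughout $x_{j-1}<x<x_j$. Finally, $f$ is locally H\"older continuous in $w$ with exponent $\frac12$.

(ii) The brackets in (\ref{bdry}) increase with $r$. As $|y|$ grows along a slit, $r$ rises to $r_{j+1}$ on its right side and falls to $r_j$ on its left side. On $x=0$ it rises from $0$ to $r_1$. The terms $r/\pi$ cancel in the total.

(iii) The odd part contributes nothing. With $t=\sin\phi$ the even part gives
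\[
\frac\kappa2\int Q(y)\,dy=\frac\kappa\pi\sum_jh_j\int_{-1}^1\frac{C_j\sqrt{1-t^2}}{C_j^2-t^2}\,dt=\kappa\sum_jh_j\Big(C_j-\sqrt{C_j^2-1}\Big)=A_0.
\]

(iv) As $w\to\infty$ one has $\cosh\omega=w+O(1)=\frac2\pi(h-z)^{-1}\sum h_jC_j+O(1)$.
\end{proof}

\subsection{Smoothing}
Let $g(y)=(2\pi\epsilon^2)^{-1/2}e^{-y^2/2\epsilon^2}$, and put
\begin{equation}\label{Hj}
H_j(z)=\int f_j(x'+iv)\,g(-i(z-x')-v)\,dv\qquad(x_{j-1}\le x'\le x_j,\ x'\ne h).
\end{equation}
By Cauchy's theorem this does not depend on $x'$. By Lemma \ref{Props} the $H_j$ are admissible. For $x<h$ the function $F$ of \S2 is the convolution, in $y$, of $\Re f$ with $g$. Moreover $\int R=A_0$, each $W_j$ is the convolution of $g$ with a non-negative measure of mass $B_j$, and $R$ and the $W_j$ decay exponentially. By (\ref{bdry}) and Lemma \ref{Props} (iv),
\begin{equation}\label{edge}
F(h,y)=\tfrac12(g*\sgn)(y)+Ag(y).
\end{equation}

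\begin{Lem}\label{Maj}
Suppose that
\begin{equation}\label{cond}
\kappa\int Q(y)g(y)\,dy\ge1.
\end{equation}
Then $F(x,y)\ge\frac12\sgn y$ for $0\le x\le h$.
\end{Lem}
\begin{proof}
By continuity one may suppose that $x$ is none of the $x_j$. Clearly $\Re f\ge-\frac12$, so only $y\ge0$ need be considered.

First take $y=0$. Since $\phi$ is odd in $y$, one has $F(x,0)=\frac\kappa2\int\Re\cosh\omega(x+iv)\,g(v)\,dv$. The Cauchy--Riemann equations and an integration by parts give
\[
F_x(x,0)=\frac\kappa{2\epsilon^2}\int v\sinh\alpha\sin\phi\;g(v)\,dv\ge0.
\]
Hence $F(x,0)\ge F(0,0)\ge\frac12$, by (\ref{cond}).

Next, $G(v)=\Re f(x+iv)-\frac12$ changes sign only once. Indeed, for $v\ge0$ one has $G(v)\ge\frac12\cos\phi+\phi/\pi-\frac12\ge0$, by concavity in $\phi$. For $v<0$ note that
\[
\omega'(z)=\frac\pi2\Big(\sum_j\frac{h_j}{q_j}\Big)^{-1},\qquad q_j=\frac{\sinh^2r_j\,\sech\omega+\cosh\omega}{C_j}.
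\]
Each $q_j$ has positive real part. Each $q_j\sinh\omega$ has negative imaginary part, since $\tanh\omega$ and $\sinh2\omega$ do. Both properties pass to $\omega'$, whence
\[
G'(v)=-\frac\kappa2\Im(\omega'\sinh\omega)+\frac1\pi\Re\omega'>0\qquad(v<0).
\]
So $(v-v_0)G(v)\ge0$ for some $v_0$ and all $v$. The familiar variation-diminishing property of the Gaussian now applies: for $y\ge0$,
\[
F(x,y)-\tfrac12=e^{-y^2/2\epsilon^2}\int G(v)g(v)e^{yv/\epsilon^2}dv\ge e^{(2yv_0-y^2)/2\epsilon^2}\{F(x,0)-\tfrac12\}\ge0.\qedhere
\]
\end{proof}

\subsection{Calculation of $\kappa$}
Since $Q$ is continuous and $Q(0)=1$, any $\kappa>1$ satisfies (\ref{cond}) once $\epsilon$ is small. Two explicit criteria will be used.

If $J=1$ and $r_1=0$ then $Q(y)=\sech(y/\ell)\ge e^{-y^2/2\ell^2}$, and it suffices that
\begin{equation}\label{k1}
\kappa\ge(1+\epsilon^2/\ell^2)^{1/2}.
\end{equation}
Suppose instead that $C_J^2\le\frac43$. For $0\le t=\sin\phi\le1$,
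\begin{align*}
C_j\artanh\frac t{C_j}&\ge t+\frac{t^3}4+\frac{9t^5}{80}+\frac{27t^7}{448}\\
&\ge t+\frac{t^3}8+\frac{7t^5}{128}+0.235t^7\ge\sqrt{1+t}-\sqrt{1-t}=2\sin\frac\phi2 .
\end{align*}
The last inequality holds because the Taylor coefficients of $\sqrt{1+t}-\sqrt{1-t}$ are non-negative with sum $\sqrt2$. Thus $|y|\ge2\ell|\sin\frac\phi2|$ on the segment, and $Q(y)\ge1-y^2/2\ell^2$ for all $y$. It therefore suffices that
\begin{equation}\label{k2}
\kappa(1-\epsilon^2/2\ell^2)\ge1.
\end{equation}

\section{Estimating the integrals}

\subsection{The sum over primes}
Take Fourier transforms on the lines $x=x_j$ and sum over $j$. Then do the same on $x=h$, where $\Im H_J'=-g-Ag'$ by (\ref{edge}). This gives
\begin{gather*}
\widetilde H_J(u)+\overline{\widetilde H_J(-u)}=2\sum_{j<J}\cosh(x_ju)\widehat W_j(u),\\
e^{hu}\widetilde H_J(u)-e^{-hu}\overline{\widetilde H_J(-u)}=2(Au-i)\widehat g(u).
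\end{gather*}
Solve for $\widetilde H_J(u)$, and use $|\widehat W_j|\le B_j\widehat g$ and $\widehat g(u)=e^{-\epsilon^2u^2/2}$. With $u=\log n$ one obtains
\begin{equation}\label{P}
P\le\frac2\pi\sum_{n\ge2}\frac{\Lambda(n)e^{-\epsilon^2u^2/2}}{n^{1/2+h}+n^{1/2-h}}\bigg\{\sqrt{A^2+u^{-2}}+\sum_{j<J}\frac{B_j\cosh(x_ju)}{un^h}\bigg\}<\infty.
\end{equation}

\subsection{The remaining terms}
One has $|(\Gamma'/\Gamma)(z)-\log z|\le1/|z|$ for $\Re z>0$, whence
\begin{equation}\label{theta}
2\vartheta'(T+|y|)\le\log\frac T{2\pi}+\frac3T+\log\Big(1+\frac{|y|}T\Big).
\end{equation}
Suppose that $M_j(t)=K_jt^{\mu_j}(\log t)^{l_j}$, where $0\le\mu_j\le\frac12$ and $0\le l_j\le1$. Then $\log M_j(T+|y|)\le\log M_j(T)+|y|/T$. By (\ref{Hj}) and Lemma \ref{Props} (i), $E_0=O(e^{-\pi T})$. Lemmas \ref{Basic} and \ref{Maj} now give the following.

\begin{Prop}\label{Gen}
If (\ref{cond}) holds then
\[
|S(T)|\le\frac{A_0}{2\pi}\log\frac T{2\pi}+\frac1\pi\sum_{j<J}B_j\log M_j(T)+P+E,
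\]
where $P$ satisfies (\ref{P}), and
\[
E=\frac1{2\pi T}\int(3+|y|)R(y)\,dy+\frac1{\pi T}\sum_{j<J}\int|y|W_j(y)\,dy+E_0=O(T^{-1}).
\]
\end{Prop}

\section{Specific values of the parameters}

Patel and Yang \cite{PY}, and Yang \cite{Yang}, proved respectively that for $t\ge3$
\[
|\zeta(\tfrac12+it)|\le66.7\,t^{27/164},\qquad|\zeta(\tfrac57+it)|\le1.546\,t^{1/14}\log t.
\]
For $|t|\le3$ both left sides are at most $|s|/|s-1|+|s|/\sigma<8$. Hence for $T\ge T_0$ the right sides serve as $M_0$ and, when $x_1=\frac3{14}$, as $M_1$. The parameters are given in Table \ref{par}. The first and third rows satisfy (\ref{k1}), and the others satisfy (\ref{k2}).

\begin{table}[h]
\caption{Parameters; in the second row $x_1=\frac3{14}$}\label{par}
\centering
\begin{tabular}{ccccccc}
\hline\hline
$h$&$J$&$\sinh r_j$&$\kappa$&$\epsilon$&$A$&$P\le$\\ \hline
$1/2$&1&$0$&1.1308&0.168&0.5654&3.362\\
$1/2$&2&$1/8,\ 1/\sqrt3$&1.0109&0.043&$0.55181\ldots$&11.84\\
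$3/8$&1&$0$&1.1725&0.146&$0.43968\ldots$&6.81\\
$3/8$&1&$1/8$&1.0128&0.0376&$0.38275\ldots$&4405\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Calculation of $P$}
The terms in (\ref{P}) that involve $B_j$ total at most
\[
\frac2\pi\sum_{j<J} B_j\log\zeta(\tfrac12+2h-x_j)\le\frac2\pi\,1.61\,\kappa\sinh r_J,
\]
because $\zeta(\frac54)<5$. Of the others, those with $n\le5$ total less than $1.02\cdot\frac2\pi$ in each row, even without the Gaussian factor.

For $n>5$ use $\sqrt{A^2+u^{-2}}\le A+1/(2Au^2)$, and omit $n^{1/2-h}$ from the denominator. The resulting weight decreases with $n$. By \cite[Theorem 12]{RS} one has $\psi(X)<1.04X$, so that $\psi(X)-\psi(5)\le1.04(X-e^{1.37})$ for $X\ge5$. With $\delta=\frac12-h$, partial summation shows that these terms total at most
\[
\frac2\pi\,1.04\int_{1.37}^\infty e^{\delta u-\epsilon^2u^2/2}\Big(A+\frac1{2Au^2}\Big)du.
\]
Hence, if $\Phi$ is the standard normal distribution function,
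\[
\frac\pi2P\le1.02+1.61\,\kappa\sinh r_J+1.04\,e^{\delta^2/2\epsilon^2}\bigg\{\frac{A\sqrt{2\pi}}\epsilon\,\Phi\Big(\frac\delta\epsilon-1.37\epsilon\Big)+\frac1{2.74A}\bigg\}.
\]
This gives the last column of Table \ref{par}.

\subsection{Calculation of $E$}
Crude estimates are enough. In each row $C_j\le1.2$, $\kappa\le1.2$, $h_J\ge\frac14$ and $0.03\le\epsilon\le1$; when $J=2$ one has $C_2-C_1>0.1$.

For $|y|\ge1$ the discs (\ref{discs}) are disjoint and lie in $|w\mp iC_k|\le3e^{-2\pi|y|}$. There $|df/dw|\le|w\mp i|^{-1/2}$, so that $|f_j-f_j^\pm|\le5e^{-\pi|y|}$. On the lines $x=x_0,\dots,x_{J-1}$ one has $|w|\le8$, since otherwise $|h-z|<\frac14$ by (\ref{map}). It follows that $|f_j-f_j^\pm|\le9$ on these lines. On them, therefore, Lemma \ref{Props} (i) holds for all $y$ with implied constant $250$. Consequently
\[
\int(3+|y|)R<700,\qquad\int|y|W_j<320,\qquad E_0\le500\exp\Big(\frac1{8\epsilon^2}+\frac{\pi^2\epsilon^2}2-\pi T\Big).
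\]
Thus $E<10^{-6}$ for $T\ge T_0$.

\section{Conclusion}

\subsection{Proof of Theorem \ref{T1}}
For $T\ge T_0$, Proposition \ref{Gen} and the rows of Table \ref{par} give (\ref{shape}) with $(a,b,c)$ equal to
\begin{gather*}
(0.08999,\ 0,\ 3.197),\qquad(0.073995,\ 0.1456,\ 11.97),\\
(0.06998,\ 0,\ 6.69),\qquad(0.059997,\ 0,\ 4406).
\end{gather*}
For $e\le T\le T_0$ use (\ref{Platt}).

\subsection{Proof of Theorem \ref{T2}}
Take $h=\frac12$. Suppose first that $\nu$ is piecewise linear, with slope $-\lambda_j$ for $x_{j-1}<\sigma-\frac12<x_j$, where $\frac12\ge\lambda_1>\dots>\lambda_J\ge0$. Apply Proposition \ref{Gen} with any $\mu_j$ slightly larger than $\nu(\frac12+x_j)$, any $\kappa>1$, and a sufficiently small $\epsilon$. Letting $T\to\infty$, and then $\kappa\to1$ and $\mu_j\to\nu(\frac12+x_j)$, one finds that
\begin{align*}
\limsup\frac{|S(T)|}{\log T}&\le\frac1{2\pi}\sum_{j=1}^Jh_je^{-r_j}+\frac1\pi\sum_{j<J}(\sinh r_{j+1}-\sinh r_j)\,\nu(\tfrac12+x_j)\\
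&=\frac1{2\pi}\sum_{j=1}^Jh_j\{(1-\lambda_j)e^{-r_j}+\lambda_je^{r_j}\}.
\end{align*}
Choose $\tanh r_j=1-2\lambda_j$, letting $r_J\to\infty$ if $\lambda_J=0$. The right side becomes $\pi^{-1}\sum h_j\sqrt{\lambda_j(1-\lambda_j)}=I(\nu)$. A general profile lies below its inscribed polygons, whose slopes converge boundedly to $\nu'$ almost everywhere. This proves the first assertion.

Bourgain \cite{Bour} showed that $(\frac{13}{84}+\eta,\frac{55}{84}+\eta)$ is an exponent pair for every $\eta>0$. Apply van der Corput's $A$-process zero, one and two times, and use the standard bound $\mu(l-k)\le k$ for these pairs $(k,l)$. This gives
\[
\mu(\tfrac12)\le\tfrac{13}{84},\qquad\mu(\tfrac{139}{194})\le\tfrac{13}{194},\qquad\mu(\tfrac{173}{207})\le\tfrac{13}{414}.
\]
The polygon through these points and $(1,0)$ has $I(\nu)=0.07176\ldots$. If $\zeta(s)\neq0$ for $\sigma>\frac78$, the argument above applies with $h=\frac38$, $J=1$ and $\lambda_1=\frac{26}{63}$. It gives $\sqrt{962}/168\pi=0.05876\ldots$.

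\section{Improvements}

\subsection{The limit of the method: proof of Theorem \ref{T3}}
Take $x_j$ and $r_j$ from the sides of $\nu$ on $[\frac12,\frac12+h]$, as in \S6.2, and put $\nu=0$ beyond $\frac12+h$. Write $m=\ell/2=2I(\nu)$. The convex function $U_0(x)=\nu(\frac12+|x|)+\frac12|x|$ has slope $\frac12\tanh r_j$ on $(x_{j-1},x_j)$. One may write
\[
U_0(x)=\frac12\sum_\xi d_\xi|x-\xi|,\qquad d_\xi=d_{-\xi}>0,\qquad\sum_\xi d_\xi=1,
\]
where $\xi$ runs over the corners of $U_0$.

\emph{The extremal potential.} On the slit strip of \S3.1 put
\[
U(z)=\frac h2+\frac12\Re\int_h^z\coth\omega\,dz .
\]
At the boundary points $w=\pm i\cosh r$ one has $\coth\omega=\tanh r$, which is real. So $U$ is constant along each slit and equals $h/2$ on $x=h$. On the remaining segment of $x=0$ the function $\coth\omega$ is purely imaginary, so $U_x=0$ there. Near the origin $\frac12\coth\omega=m/z+O(1)$.

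Extend $U$ evenly in $x$, and by $|x|/2$ for $|x|\ge h$. Let $V=U-U_0$. By (\ref{discs}), $V$ and its gradient are $O(e^{-\pi|y|})$ for large $|y|$. Since $V_y=-\frac12\Im\coth\omega$ has the sign of $y$, it follows that $V\le0$. The jump of $U_x$ across $x=\xi$ lies in $[0,d_\xi]$, by the ranges of $r$ noted in the proof of Lemma \ref{Props} (ii), and because $r>r_J$ on $x=h$. Write this jump as $d_\xi(1-p_\xi(y))$. Then $p_\xi$ is even and exponentially decaying, $0\le p_\xi\le1$, and $V$ is the potential of its Laplacian:
\begin{equation}\label{pot}
V(z)=m\log|z|-\sum_\xi\frac{d_\xi}{2\pi}\int\log|z-\xi-iv|\,p_\xi(v)\,dv,\qquad\sum_\xi\frac{d_\xi}{2\pi}\int p_\xi=m.
\end{equation}

\emph{The zeroes.} Let $N_*$ have a positive continuous derivative on $[0,\infty)$, with $N_*(0)=0$ and $N_*(t)=\frac t{2\pi}\log\frac t{2\pi e}+\frac78$ for $t\ge20$. Let $T_n=\exp(2^n)$ for $n\ge n_0$. Choose $L_n=\log T_n+O(1)$ such that $L_n\le\log T_n-3$ and $mL_n$ is an integer. Put
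\[
N_\xi(t)=d_\xi N_*(t)-\frac{d_\xi}{2\pi}\sum_nL_n\int_{-t}^tp_\xi(v-T_n)\,dv .
\]
For $|t-T_n|\le T_n/2$ one has $2\pi N_*'(t)\ge L_n+0.4$. Hence, if $n_0$ is large, $N_\xi'$ is bounded below by a positive constant. Using the inverse function of $N_\xi$, define $\gamma_{\xi,k}=\int_{k-1}^kN_\xi^{-1}(v)\,dv$ and
\[
\Xi(z)=\prod_n\Big(1+\frac{z^2}{T_n^2}\Big)^{mL_n}\prod_\xi\prod_{k\ge1}\Big(1+\frac{(z-\xi)^2}{\gamma_{\xi,k}^2}\Big),\qquad Z(s)=\frac{\Xi(s-\frac12)}{\mathcal G(s)}.
\]
Properties (i) and (iv), and the first part of (ii), are immediate.

\emph{The size of $Z$.} The difference $\#\{k:\gamma_{\xi,k}\le t\}-N_\xi(t)$ is bounded, and has integral zero over each interval $N_\xi^{-1}([k-1,k])$. These intervals have bounded length, so the primitive of the difference is $O(\min\{1,t^2\})$. For $x\ge\eta>0$, two integrations by parts give
\[
\sum_k\log\Big(1+\frac{z^2}{\gamma_{\xi,k}^2}\Big)=\int_0^\infty\log\Big(1+\frac{z^2}{t^2}\Big)dN_\xi(t)+O_\eta(1).
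\]
In the same region
\[
\int_0^\infty\log\Big(1+\frac{z^2}{t^2}\Big)dN_*(t)=2z^2\int_0^\infty\frac{N_*(t)\,dt}{t(t^2+z^2)}=\mathcal L(z)+O_\eta(1),
\]
where $\mathcal L(z)=\frac z2\log\frac z{2\pi e}+\frac74\log z$. If $|x-\xi|\ge\eta$ for all $\xi$, then (\ref{pot}) gives
\[
\log|\Xi(z)|=\sum_\xi d_\xi\Re\mathcal L(|x-\xi|+iy)+\sum_nL_n\{V(z-iT_n)+V(z+iT_n)\}+O_\eta(1).
\]
The normalising constants total $O(\sum L_n/T_n)$ and have been absorbed in the error.

For $x>h$ the terms involving $V$ vanish. The corresponding holomorphic functions, being real on the real axis, vanish as well. Since $\sum d_\xi\xi=0$, it follows that $\log\Xi(z)=\mathcal L(z)+O(1)$ for $x\ge\frac32$. By Stirling's formula the same is true of $\log\mathcal G(\frac12+z)$, which completes (ii).

For fixed $x$, different from every $\xi$, the inequality $V\le0$ gives
\[
\log|Z(\tfrac12+z)|\le(U_0(x)-\tfrac x2)\log|y|+O(1)\qquad(|y|\ge2).
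\]
The Phragm\'en--Lindel\"of principle covers the excluded lines, and (iii) follows. Finally, the argument of $Z$, divided by $\pi$, jumps by at least $mL_n$ at $T_n$. On one side of $T_n$ it therefore has modulus at least $mL_n/2=I(\nu)\log T_n+O(1)$.

\subsection{The Riemann hypothesis: proof of Theorem \ref{T4}}
Write $L=\log T$. In Lemma \ref{Basic} one may now take $J=1$ and $H_1(z)=F(-iz)$, where $F$ is a real entire majorant of $\frac12\sgn y$. Then $W_0=0$. Following \cite{GG,CCM2}, start from Beurling's function $\mathcal V+\mathcal K$, where $\mathcal K(v)=(\sin\pi v/\pi v)^2$ and $\mathcal V$ is the odd entire function with
\begin{equation}\label{Vaal}
1-\mathcal V(v)=\Big(\frac{\sin\pi v}\pi\Big)^2\int_0^\infty\Big(t\coth\frac t2-2\Big)e^{-vt}dt\qquad(\Re v>0).
\end{equation}
The bracket lies between $0$ and $t$, so that $|\mathcal V-\sgn|\le\mathcal K$ on $\mathbb R$. By \cite[Theorem 6]{Vaaler}, the Fourier transform of $\frac12\mathcal V'$ at $2\pi p$ is $\pi p(1-p)\cot\pi p+p$ for $0<p<1$, and zero for $p\ge1$.

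\emph{The explicit bound.} For $T\le T_0$ the claimed bound is at least $e/4+5e^2/16$, and (\ref{Platt}) applies. For $T>T_0$ put $\tau=\log(L/3)>2.08$ and $\Delta=2\tau$. Take $F(y)=\frac12(\mathcal V+\mathcal K)(\Delta y/2\pi)$. Then $\int R=\pi/\Delta$ and $R(y)\le\min\{1,y^{-2}\}$, and (\ref{Vaal}) gives $E_0\le L/T^2$. Using (\ref{theta}) and $\log(1+v)\le\sqrt v$ one obtains
\begin{equation}\label{RH1}
|S(T)|\le\frac{L-\log2\pi}{2\Delta}+\frac1\Delta\sum_{n\le e^\Delta}\frac{\Lambda(n)}{\sqrt n}\sqrt{q^2+\Theta^2}+\frac2{\sqrt T},
\end{equation}
where $p=\log n/\Delta$, $q=1-p$, and
\[
0\le\Theta=\frac{1-\pi q\cot\pi q}\pi=\frac{2q^2}\pi\sum_{k\ge1}\frac1{k^2-q^2}\le\frac{\pi q^2}{3p(1+q)}.
\]
Since $(1+q)^{-2}\le(1-q/2)^2\le p+\pi^2q^2/36$, squaring shows that
\[
\sqrt{q^2+\Theta^2}\le q+\frac{\pi^2q^3}{18p}.
\]
For the first of these two terms, Perron's formula and $(\zeta'/\zeta)(\frac12)>2.686$ give
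\begin{align*}
\Delta\sum_{n\le e^\Delta}\frac{\Lambda(n)q}{\sqrt n}&=4(e^\tau-1)-\frac{\zeta'}\zeta(\tfrac12)\Delta-\sum_{\rho}\frac{1-\cos(\Delta\Im\rho)}{(\Im\rho)^2}+\sum_{k\ge1}\frac{1-e^{-(2k+1/2)\Delta}}{(2k+\frac12)^2}\\
&\le4e^\tau-5.372\tau-3.7.
\end{align*}
For the second, use $q^3\le27(\tau+1)^{-3}e^{(\tau+1)q-3}$ and $\zeta(1+1/\Delta)\le1+\Delta$. This gives
\[
\frac{\pi^2}{18}\sum_{n\le e^\Delta}\frac{\Lambda(n)q^3}{\sqrt n\log n}\le\frac{3\pi^2e^{\tau-2}\log(1+2\tau)}{2(\tau+1)^3}\le\frac{2.261e^\tau}{4\tau^2}.
\]
The last step uses $\tau^2\log(1+2\tau)<0.282(\tau+1)^3$, which follows on bounding the logarithm by its tangent at $\tau=4$. Inserting these estimates in (\ref{RH1}) yields
\[
|S(T)|\le\frac L{4\log L}+\frac L{(\log L)^2}\Big(\frac{\log3}4X+X^2Y\Big),
\]
where
\[
X=1+\frac{\log3}\tau,\qquad Y=0.522-\frac{7.2\tau+3.7}{12e^\tau}.
\]
Here $X$ decreases, and $Y$ is positive and increases. Divide $[2.08,\infty)$ at $2.25$, $2.5$, $2.9$ and $3.6$. On each piece evaluate $X$ at the left end and $Y$ at the right end. The bracket is then at most $1.231$, $1.237$, $1.244$, $1.243$ and $1.248$ respectively, as required.

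\emph{The asymptotic bound.} Now let $T$ be large, $\tau=\log L$ and $\Delta=2\tau-4$. The function $\mathcal K$ will be replaced by a square whose Fourier transform is tapered, in the spirit of Bach's bound for the least non-residue \cite{Bach}. Let $\chi(u)=\max\{0,1-e^{(|u|-\tau)/2}\}$, and put
\[
G(y)=\frac1\Delta\int\chi(u)e^{iuy}du=G_0(y)+\frac{4e^{-\tau/2}}{\Delta(1+4y^2)},\qquad G_0(y)=\frac{2\sin(\tau y-\arctan2y)}{\Delta y\sqrt{1+4y^2}}.
\]
The first step is to show that
\begin{equation}\label{slack}
|\mathcal V(\Delta y/2\pi)-\sgn y|\le G(y)^2+O\Big(\frac1{\Delta^3(1+y^2)}\Big).
\end{equation}
It is enough to do this with $G_0$ in place of $G$. The integral in (\ref{Vaal}) is less than $v^{-2}$ for $v>0$. It equals $v^{-2}-2v^{-1}+O(1)$ near zero, and is $O(v^{-3})$ at infinity. So, for some $c_0>0$, the left side of (\ref{slack}) is at most
\[
\frac{\sin^2(\Delta y/2)}{(\Delta y/2)^2(1+c_0\Delta|y|)}.
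\]
This settles $|y|\ge1$. For $0<|y|<1$ one has $\tau y-\arctan2y=\Delta y/2+O(|y|^3)$. Hence, for any $\theta>0$,
\[
\sin^2(\Delta y/2)\le(1+\theta)\sin^2(\tau y-\arctan2y)+O((1+\theta^{-1})y^6).
\]
Choose $1+\theta=(1+c_0\Delta|y|)/(1+4y^2)$, so that $\theta\gg\Delta|y|$. Then (\ref{slack}) follows.

Thus, for a suitable constant $C$, one may take
\[
F(y)=\frac12\Big\{\mathcal V\Big(\frac{\Delta y}{2\pi}\Big)+G(y)^2+\frac{C(y-\sin y)}{\Delta^3y^3}\Big\}.
\]
Since $\int\chi^2=\Delta-2+O(e^{-\tau/2})$, Plancherel's theorem gives $\int R=\pi(\Delta-2)/\Delta^2+O(\Delta^{-3})$. The last term of $F$ contributes $O(\Delta^{-3})$ to $P$. The first contributes $\Delta^{-1}\sum_{n\le e^\Delta}\Lambda(n)n^{-1/2}\Theta=O(L/\Delta^3)$, by Chebyshev's estimate. Since $\psi(v)=v+O(v^{0.6})$, the second contributes
\[
\frac1{\Delta^2}\sum_n\frac{\Lambda(n)}{\sqrt n}(\chi*\chi)(\log n)\le\frac1{\Delta^2}\Big(\int\chi(u)e^{u/2}du\Big)^2+O(L^{0.2})\le\frac L{\Delta^2}+O(L^{0.2}).
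\]
The other errors in Lemma \ref{Basic} are $O(T^{-1/2})$, as before. Altogether
\[
|S(T)|\le\frac L{2\Delta}+O\Big(\frac L{\Delta^3}\Big)=\frac L{4\log L}+\frac L{2(\log L)^2}+O\Big(\frac L{(\log L)^3}\Big).
\]

\subsection{What remains}
Any new explicit growth estimate for $\zeta(s)$ can be inserted in Proposition \ref{Gen}. The estimate $S(T)=o(\log T)$ has not been proved here without the Riemann hypothesis, and Theorem \ref{T3} shows that it does not follow from properties (i)--(iii) for any such $\nu$. Nor has the coefficient $\frac14$ in Theorem \ref{T4} been reduced.

\end{document}
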